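\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{{\mathcal D}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Sh{{\mathfrak s}}

\title[Contiguous operators and Krall discrete polynomials]
{Using contiguous operators to obtain the higher order difference
equations of Krall discrete polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{33C45, 33E30, 42C05}
\keywords{Difference operators; Krall polynomials; Charlier, Meixner,
Krawtchouk and Hahn polynomials.}

\begin{document}

\begin{abstract}
Dur\'an showed that certain combinations $q_n=p_n+\beta_np_{n-1}$ of
Charlier, Meixner, Krawtchouk or Hahn polynomials, built from a polynomial
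$Q$ of degree $k$, satisfy a difference equation of order $2k+2$, and that
for a special $Q$ they are orthogonal. We give one short proof for all the
families. If $L$ is the classical second order operator, then $Q(L)$ turns
$q_n$ into a classical polynomial with a shifted parameter, and its
transpose turns the weight of that polynomial into the weight of $q_n$.
Both assertions follow, and the special $Q$ comes out of Pascal's rule.
\end{abstract}

\maketitle

\section{Introduction and results}

Write $\Sh_lf(x)=f(x+l)$, $\Delta=\Sh_1-\Sh_0$ and $\nabla=\Sh_0-\Sh_{-1}$.
An operator $\sum_{l=-r}^rf_l\Sh_l$ with polynomial coefficients and
$f_{-r},f_r\ne0$ is said to have order $2r$ and genre $(-r,r)$. The
classical discrete polynomials are eigenfunctions of such an operator with
$r=1$. Dur\'an \cite{du1} found the first nonclassical orthogonal examples,
now called Krall discrete polynomials, and conjectured that they arise
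whenever a classical discrete weight is multiplied by $\prod_{j\in F}(x-j)$,
or by a variant of it, with $F$ a finite set of positive integers.

In \cite{du2} he settled the case $F=\{1,\dots,k\}$, with explicit
polynomials and operators, for six families of weights. The proof has two
halves. The difference equation comes from $\D$-operators, which are of two
types, are defined by series, and must be summed for each family. The
orthogonality comes from a closed formula for the integral of $p_n$ against
the new weight. That formula is checked family by family, using the three
term recurrence relation, two difference equations of a dual family and an
induction on $k$. Dur\'an and de la Iglesia \cite{ddI,ddI2} reached every
$F$ by adding Casorati determinants to this scheme, and a $q$-version is in
\cite{AD}. In the ($q$-)Racah setting, Odake \cite{Od} obtains equations of
this kind from the recurrence relations of multi-indexed polynomials.

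Our aim is to prove the theorems of \cite{du2} on the discrete families all
at once and with none of these tools. Other sets $F$ are not considered.

Let $A$ and $b$ be non-null real polynomials of the form
\begin{equation}\label{Ab}
b(x)=ex+b(0),\qquad A(x)=xb(x)+(s+e)x+A(0),
\end{equation}
for some real numbers $e,s$. Put $u_j=ej+s$ and $\theta_j=ju_j$ for
$j\in\ZZ$, and assume that
\begin{equation}\label{reg}
u_j\ne0,\quad j\ge0.
\end{equation}
We consider the operators
$$
L=A\Delta-xb\nabla,\qquad E=b\nabla,\qquad L_t=L-tE=A\Delta-(x+t)b\nabla .
$$
The four classical discrete operators have the form $L$. Let $p_n$ be the
polynomial with leading term $x^n/n!$ such that $Lp_n=\theta_np_n$ (see
Section 2). A \emph{weight} of an operator is a non-null linear functional
on the polynomials which vanishes on the range of the operator. Finally, set
$$
\varepsilon_n=1+\frac{A(n-2)}{u_{2n-2}}-\frac{A(n-1)}{u_{2n-1}},\qquad
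R_j(z)=\prod_{t=1}^j(z-\theta_{-t}).
$$

\begin{theorem}\label{main}
Let $Q=\sum_{j=0}^kw_jR_j$ be any polynomial of degree $k\ge1$ with
$Q(\theta_n)\ne0$, $n\ge0$. Define $q_0=1$ and
$$
q_n=p_n+\beta_np_{n-1},\qquad
\beta_n=\varepsilon_n\frac{Q(\theta_n)}{Q(\theta_{n-1})},\quad n\ge1.
$$
\begin{enumerate}
\item Let $P(z)=z\sum_{j=0}^kw_jR_j(z)/(j+1)$. The operator
\begin{equation}\label{defD}
D=P(L)-EQ(L)=\sum_{j=0}^k\frac{w_j}{j+1}L_{j+1}R_j(L)
\end{equation}
has genre $(-k-1,k+1)$, and $Dq_n=\lambda_nq_n$ with
$\lambda_n=P(\theta_n)-enQ(\theta_n)$.
\item Assume that $A(-1)\cdots A(-k-1)\ne0$ and that
\begin{equation}\label{defw}
w_j=\binom kj\prod_{i=j+2}^{k+1}A(-i).
\end{equation}
If $\mu$ is a weight of $L_{k+1}$, the polynomials $q_n$ are orthogonal with
respect to
$$
\tilde\rho=(x+1)\cdots(x+k)\mu .
$$
Moreover, $\rho_0=(x+k+1)\tilde\rho$ is a weight of $L$,
$\langle\tilde\rho,1\rangle\ne0$, and
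\begin{equation}\label{norm}
n\langle\tilde\rho,q_n^2\rangle=\beta_n\langle\rho_0,p_{n-1}^2\rangle,
\quad n\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) contains Theorems 1.1, 5.2, 6.2 and 7.3 of \cite{du2}. Together with
part (2), it contains Theorems 4.3, 5.4, 5.7, 6.4, 7.5 and 7.8 of that paper.
Their corollaries read as follows.

\begin{corollary}\label{cor}
Let $\rho$ be a Charlier, Meixner, Krawtchouk or Hahn weight. The orthogonal
polynomials with respect to $(x-1)\cdots(x-k)\rho$, finitely or infinitely
many, are eigenfunctions of a difference operator of genre $(-k-1,k+1)$. In
the Meixner and Hahn cases the same holds for $(x+c+1)\cdots(x+c+k)\rho$,
where $c$ is the parameter of Sections 5 and 7.
\end{corollary}

Sections 2 and 3 contain the whole proof of the Theorem and use no outside
result. Sections 4 to 7 only substitute the data of each family. The
Appendix carries part (1) over to Laguerre and Jacobi polynomials.

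The polynomials $q_n$, the operator $D$ and the weights $\tilde\rho$ are
Dur\'an's, and several of our ingredients are also known. The two term action
\eqref{bid} on a Newton basis is classical (see \cite{VZ1}). Relations like
\eqref{com} occur in the meta Hahn algebra \cite{VZ2}. For Jacobi
polynomials, the analogue of Lemma \ref{cont} is used by Delgado, Fern\'andez
and Iliev \cite[Section 2.2]{DFI}, following \cite{Il}, to map classical
polynomials to Krall polynomials. We go in the opposite direction, where the
map is just $Q(L)$. The reduction of orthogonality to
$\langle\tilde\rho,q_n\rangle=0$ is the usual argument for a Geronimus
transform, also used in \cite{du2}. The main saving is Lemma \ref{transp},
which we have not seen elsewhere.

\section{Preliminaries}

For every $j\in\ZZ$,
\begin{equation}\label{lin}
A(x)-(x-j+1)b(x)=u_j\,(x-j+1)+A(j-1),
\end{equation}
since both sides are linear with slope $u_j$ and agree at $x=j-1$. Now
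$\Delta\binom xj=\binom x{j-1}$ and
$x\nabla\binom xj=j\binom xj=(x-j+1)\binom x{j-1}$. Hence, writing
$\eta_j=ju_{j-1}$,
\begin{equation}\label{bid}
\begin{aligned}
L\binom xj&=\theta_j\binom xj+A(j-1)\binom x{j-1},\\
L_1\binom{x+1}j&=\eta_j\binom{x+1}j+A(j-2)\binom{x+1}{j-1}.
\end{aligned}
\end{equation}
For $n>j\ge0$, neither $\theta_n-\theta_j=(n-j)u_{n+j}$ nor
$\eta_n-\eta_j=(n-j)u_{n+j-1}$ vanishes. So $Lp_n=\theta_np_n$ and
$L_1\bar p_n=\eta_n\bar p_n$ have unique solutions with leading term
$x^n/n!$, namely
\begin{equation}\label{pn}
\begin{aligned}
p_n&=\sum_{j=0}^n\frac1{(n-j)!}\binom xj\prod_{i=j}^{n-1}\frac{A(i)}{u_{n+i}},\\
\bar p_n&=\binom{x+1}n+\frac{A(n-2)}{u_{2n-2}}\binom{x+1}{n-1}+\cdots.
\end{aligned}
\end{equation}
A weight of $L$ vanishes on $p_n$ for $n\ge1$. It is therefore unique up to a
factor, and it does not vanish on $1$. The same is true for $L_1$ and
$\bar p_n$.

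For a functional $\nu$ and a polynomial $g$ we write
$\langle g\nu,f\rangle=\langle\nu,gf\rangle$ and
$\langle\nu(x+t),f\rangle=\langle\nu,f(x-t)\rangle$. Since $\Delta$ is onto
and $\nabla=\Sh_{-1}\Delta$, the condition $\nu\circ L_t=0$ is equivalent to
the Pearson equation
\begin{equation}\label{pear}
\langle\nu,Af\rangle=\langle\nu,(x+t)\,b(x)f(x-1)\rangle\quad
\text{for every polynomial $f$.}
\end{equation}
We need two consequences.

(a) \emph{If $\nu$ is a weight of $L_t$ and $A(-t)\ne0$, then $(x+t)\nu$ is a
weight of $L_{t-1}$.} Its Pearson equation is \eqref{pear} with $(x+t)f$ in
place of $f$. If it were null, $\nu$ would be a non-null multiple of
$\delta_{-t}$, and \eqref{pear} with $f=1$ would give $A(-t)=0$.

(b) \emph{The $p_n$ are orthogonal with respect to any weight $\nu$ of $L$.}
Indeed, \eqref{pear} applied to $g\Delta f$ gives
$\langle\nu,gLf\rangle=-\langle\nu,xb\,\nabla f\,\nabla g\rangle$, which is
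symmetric in $f$ and $g$.

\section{The method and its two ingredients}

The first ingredient relates the eigenfunctions of $L$ and $L_1$.

\begin{lemma}\label{cont}
For $n\ge1$, $\bar p_n=p_n+\varepsilon_np_{n-1}$.
\end{lemma}

\begin{proof}
The product rule gives $[A\Delta,E]=eA\Delta-(\nabla A)E$ and $[x,E]=E-b$,
and \eqref{Ab} gives $\nabla A=b+ex+s$. As $L=A\Delta-xE$, we get
\begin{equation}\label{com}
[L,E]=eL-sE-E^2,\qquad\text{that is,}\qquad (L+s)E-eL=EL_1.
\end{equation}
Apply this to $\bar p_n$ and use $E\bar p_n=(L-\eta_n)\bar p_n$. The result is
$g(L)\bar p_n=0$, where $g(z)=(z+s-\eta_n)(z-\eta_n)-ez$. Since
\begin{equation}\label{gap}
\theta_n-\eta_n=en,\qquad \theta_{n-1}-\eta_n=-u_{n-1},
\end{equation}
the two roots of $g$ are $\theta_n$ and $\theta_{n-1}$. Thus $\bar p_n$ is a
combination of $p_n$ and $p_{n-1}$, and the two top terms in \eqref{pn} give
the coefficients.
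\end{proof}

By the definition of $\beta_n$, the Lemma says that
\begin{equation}\label{key}
Q(L)q_n=Q(\theta_n)\,\bar p_n .
\end{equation}

\begin{proof}[Proof of part (1) of Theorem \ref{main}]
Clearly $Dq_0=0=\lambda_0$. For $n\ge1$, Lemma \ref{cont} and \eqref{gap} give
$E\bar p_n=(L-\eta_n)\bar p_n=en\,p_n-u_{n-1}\varepsilon_np_{n-1}$. So, by
\eqref{key},
$$
Dq_n=\bigl(P(\theta_n)-enQ(\theta_n)\bigr)p_n
+\bigl(P(\theta_{n-1})+u_{n-1}Q(\theta_{n-1})\bigr)\beta_np_{n-1},
$$
and we must show that
\begin{equation}\label{PQ}
P(\theta_n)-enQ(\theta_n)=P(\theta_{n-1})+u_{n-1}Q(\theta_{n-1}).
\end{equation}
By linearity we may take $Q=(j+1)R_j$ and $P=zR_j$. The two sides are then
$nu_{n-j-1}R_j(\theta_n)$ and $(n+j)u_{n-1}R_j(\theta_{n-1})$. Both equal
$\prod_{t=0}^j(n+t)u_{n-t-1}$, because $\theta_n-\theta_{-t}=(n+t)u_{n-t}$.

Only the term $j=k$ of \eqref{defD} contains $\Sh_{\pm(k+1)}$. It is a product
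of $k+1$ operators of genre $(-1,1)$, so its two extreme coefficients are
products of non-null polynomials. This gives the genre of $D$.
\end{proof}

The second ingredient is the counterpart of \eqref{key} for weights. Under the
hypotheses of part (2), put $\rho_{k+1}=\mu$ and $\rho_{t-1}=(x+t)\rho_t$. By
(a), $\rho_t$ is a weight of $L_t$ for $0\le t\le k+1$.

\begin{lemma}\label{transp}
For the choice \eqref{defw}, $\rho_1\circ Q(L)=C\tilde\rho$, where
$C=\prod_{i=2}^{k+1}A(-i)$.
\end{lemma}

\begin{proof}
Let $1\le t\le k$. We use in turn $\rho_t\circ L_t=0$, equation \eqref{pear}
for $\rho_{t+1}$, and \eqref{lin} with $j=-t$:
\begin{align*}
\langle\rho_t,Lf\rangle=t\langle\rho_t,b\nabla f\rangle
&=t\langle\rho_{t+1},((x+t+1)b-A)f\rangle\\
&=\theta_{-t}\langle\rho_t,f\rangle-tA(-t-1)\langle\rho_{t+1},f\rangle .
\end{align*}
That is, $\rho_t\circ(L-\theta_{-t})=-tA(-t-1)\rho_{t+1}$. Iterating,
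$$
\rho_1\circ w_jR_j(L)=C(-1)^j\frac{k!}{(k-j)!}\rho_{j+1}
=Ck!(-1)^j\binom{x+k+1}{k-j}\mu .
$$
By Pascal's rule, the sum over $0\le j\le k$ telescopes to
$Ck!\binom{x+k}k\mu=C\tilde\rho$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
Lemma \ref{transp} and \eqref{key} give
\begin{equation}\label{mass}
C\langle\tilde\rho,q_n\rangle=Q(\theta_n)\langle\rho_1,\bar p_n\rangle ,
\end{equation}
which is zero for $n\ge1$ and not for $n=0$. If $n\ge1$ and $\deg f\le n-1$,
then by (b)
$$
\langle\tilde\rho,(x+k+1)fq_n\rangle=\langle\rho_0,fq_n\rangle
=\beta_n\langle\rho_0,fp_{n-1}\rangle .
$$
This vanishes for $\deg f\le n-2$, so $q_n$ is orthogonal to every polynomial
of lower degree. Taking $f=p_{n-1}$ gives \eqref{norm}.
\end{proof}

The Theorem is now proved. The following remarks help to read it in the terms
of \cite{du2}.

\begin{remark}\label{auto}
The argument for a given $q_n$, $n\ge1$, uses only $Q(\theta_{n-1})\ne0$.
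Suppose that $\tilde\rho$ has orthogonal polynomials with non-null norms up to
degree $M$. Then $Q(\theta_0)\ne0$ by \eqref{mass}. If $n\le M$ and
$Q(\theta_{n-1})\ne0$, then $q_n$ is a multiple of the $n$-th orthogonal
polynomial, and \eqref{norm} forces $Q(\theta_n)\ne0$. This is why Corollary
\ref{cor} needs no hypothesis on $Q$.
\end{remark}

\begin{remark}\label{e0}
Let $e=0$. Then $\theta_n=ns$ and $\varepsilon_n=-b/s$, and \eqref{PQ} reads
$P(z+s)-P(z)=sQ(z)$. Any polynomial $P_1$ with $P_1(z+s)-P_1(z)=Q(z)$ differs
from $P/s$ by a constant, so part (1) becomes
\begin{equation}\label{type1}
\bigl(P_1(L)+\D\,Q(L)\bigr)q_n=P_1(ns)q_n,\qquad \D=-E/s .
\end{equation}
Also, $R_j(z)=(-s)^jj!\binom{-z/s-1}j$. Comparing \eqref{defw} with
\eqref{pn}, the polynomial of part (2) is
\begin{equation}\label{dual}
Q(z)=k!(-s)^k\,\hat p_k(-z/s-1),
\end{equation}
where $\hat p_k$ is $p_k$ with $A(x)$ replaced by $-A(-x-2)$. This explains the
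observation in \cite{du2} that $Q$ belongs to the same family as $p_n$.
\end{remark}

\begin{remark}
The abstract Lemmas 3.1 and 3.2 of \cite{du2} also follow from \eqref{key},
if $\bar p_n$ is defined as $p_n+\varepsilon_np_{n-1}$. We use their notation,
with $L=D_p$ and $Q=P_2$. On $\bar p_n$, the series defining $\D$ telescopes to
$\varepsilon_np_{n-1}$ (type 1) or to
$(\sigma_n\varepsilon_np_{n-1}-\sigma_{n+1}p_n)/2$ (type 2). Multiplying by
$Q(\theta_n)$, and using the assumed relations for $\lambda_n$, we see that
$\D Q(L)q_n$ is $(\lambda_n-P_1(L))q_n$ or $(\lambda_n-P_1(L)/2)q_n$,
respectively.
\end{remark}

Below we use the normalizations of \cite{du2}. Replacing $p_n$ by
$\kappa_np_n$ multiplies $\varepsilon_n$ and $\beta_n$ by
$\kappa_n/\kappa_{n-1}$. Of each classical family we need only its second
order operator, its leading coefficient and the range in which its norms are
non-null (see \cite[Chapter 9]{KLS}). Its orthogonalizing functional is a
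weight of the operator, since it vanishes on the eigenfunctions of positive
degree.

\section{Charlier case}

For $a\ne0$ take $A=a$ and $b=1$. Then $s=-1$, $p_n$ is the Charlier polynomial
$c_n^a$, $\varepsilon_n=1$ and $\D=\nabla$, and \eqref{type1} is
\cite[Theorem 1.1]{du2}.

That theorem alone needs even less. Since $\Delta c_n^a=c_{n-1}^a$, we have
$c_n^a+c_{n-1}^a=c_n^a(x+1)$. With $Q(z)=P_1(z-1)-P_1(z)$, the whole proof of
the difference equation is then
$$
\nabla Q(L)q_n=Q(-n)\nabla c_n^a(x+1)=Q(-n)c_{n-1}^a
=\bigl(P_1(-n)-P_1(L)\bigr)q_n .
$$

The operator $L_t$ is the Charlier operator in the variable $x+t$. So in
part (2) we have $\mu=\rho_a(x+k+1)$, where
$\rho_a=\sum_{x\ge0}(a^x/x!)\delta_x$, and $Q(z)=k!\,c_k^{-a}(z-1)$ by
\eqref{dual}. All the norms \eqref{norm} are non-null. This is
\cite[Theorem 4.3]{du2}. Corollary \ref{cor} follows from
$\tilde\rho(x-k-1)=(x-1)\cdots(x-k)\rho_a$.

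\section{Meixner case}

For $a\ne0,1$, the Meixner polynomials $m_n^{a,c}$ have leading coefficient
$(1-1/a)^n/n!$ and operator $a(x+c)\Delta-x\nabla$. For $c\ne0,-1,\dots$ they
have non-null norms with respect to its weight $\rho_{a,c}$. The operator takes
the form $L$ in two ways, both with $e=0$ and $s=a-1$, and \eqref{type1} gives
the two halves of \cite[Theorem 5.2]{du2} for every $c$. For part (2) we assume
$c\ne k+1,k,\dots$. Then the hypothesis on $A$ holds and all the norms
\eqref{norm} are non-null.

\subsection{Meixner I}
Use the variable $y=-x-c$, for which $\Delta_y=-\nabla$ and $\nabla_y=-\Delta$.
Then $A(y)=-(y+c)$ and $b=-a$. For the polynomials $m_n^{a,c}(x)$ this gives
$$
\varepsilon_n=-1,\qquad \D=\frac a{1-a}\Delta ,
$$
and $L_t$ is the Meixner operator with $c-t$ in place of $c$. In part (2), up
to constant factors,
$$
Q(z)=m_k^{1/a,2-c}\Bigl(\frac z{1-a}-1\Bigr),\qquad
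\tilde\rho=(x+c-1)\cdots(x+c-k)\rho_{a,c-k-1}.
$$
This is \cite[Theorem 5.4]{du2} (where $\nabla$ is printed for $\Delta$).
Replacing $c$ by $c+k+1$ gives the second assertion of Corollary \ref{cor}.

\subsection{Meixner II}
Take $A=a(x+c)$ and $b=1$. For the polynomials $m_n^{a,c}$,
$$
\varepsilon_n=-\frac1a,\qquad \D=\frac1{1-a}\nabla ,
$$
and $L_t$ is the Meixner operator in $x+t$ with parameter $c-t$. In part (2),
up to constant factors,
$$
Q(z)=m_k^{a,2-c}\Bigl(\frac z{1-a}-1\Bigr),\qquad
\tilde\rho=(x+1)\cdots(x+k)\rho_{a,c-k-1}(x+k+1).
$$
This is \cite[Theorem 5.7]{du2}. Shifting $x$ and $c$ gives the first assertion
of Corollary \ref{cor}.

\section{Krawtchouk case}

For $a\ne0,-1$ and real $N$ take $A=a(N-1-x)$ and $b=1$. Then $s=-1-a$, and
$p_n$ is the Krawtchouk polynomial $k_n^{a,N}$, with weight $\rho_{a,N}$. We
have $\varepsilon_n=1/(1+a)$ and $\D=\nabla/(1+a)$, so \eqref{type1} is
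\cite[Theorem 6.2]{du2}.

The operator $L_t$ is the Krawtchouk operator in $x+t$ with parameter $N+t$.
For $N\ne0,-1,\dots,-k$, part (2) applies and gives, up to constant factors,
$$
Q(z)=k_k^{a,-N}\Bigl(\frac z{1+a}-1\Bigr),\qquad
\tilde\rho=(x+1)\cdots(x+k)\rho_{a,N+k+1}(x+k+1).
$$
The norms \eqref{norm} are non-null for $n\le N$ if $N$ is a positive integer,
and for all $n$ otherwise. This is \cite[Theorem 6.4]{du2} (where $\beta_n$ is
printed with a factor $n$ absent from its Theorem 6.2). Shifting $x$ and $N$
gives Corollary \ref{cor}. For the excluded values of $N$, $\tilde\rho$ is a
single point mass and the Corollary is trivial.

\section{Hahn case}

Let $s=\alpha+c-N\ne0,-1,\dots$. The monic Hahn polynomials $h_n^{\alpha,c,N}$
are the eigenfunctions of
$$
L=(x+c)(x-N+1)\Delta-x(x-\alpha)\nabla ,
$$
with weight $\rho_{\alpha,c,N}$. If $c,\alpha+c,\alpha-N+1\ne0,-1,\dots$, their
norms are non-null, except when $N$ is a positive integer and $n\ge N$.

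We again fit $L$ to \eqref{Ab} in two ways. In both, $e=1$ and $A$ is monic
with roots $-c$ and $-d$, for a suitable $d$. Hence
$$
\varepsilon_n=\frac{(n+s-c)(n+s-d)}{(2n+s-1)(2n+s-2)},
$$
and \eqref{defw} gives the dual Hahn polynomial
\begin{equation}\label{dH}
Q(z)=\sum_{j=0}^k\binom kj(2-c+j)_{k-j}(2-d+j)_{k-j}R_j(z),
\end{equation}
where $(v)_j=v(v+1)\cdots(v+j-1)$.

The second order operator used in \cite{du2} is $L+s-1$. At the point $z+s-1$,
the polynomials called $r_j$, $P_2$ and $P_1$ there take the values
$(-1)^jR_j(z)$, $Q(z)$ and $sQ(z)+2P(z)$. So the two operators of
\cite[Theorem 7.3]{du2} are \eqref{defD} for the two operators $E$ below, and
part (1) is that theorem.

\subsection{Hahn I}
In the variable $y=-x-c$ we have $b(y)=y+c+N-1$ and $d=\alpha+c$. For the
polynomials $h_n^{\alpha,c,N}(x)=(-1)^nn!\,p_n(y)$,
$$
\varepsilon_n=\frac{n(N-n)(n+\alpha-N)}{(2n+s-1)(2n+s-2)},\qquad
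E=(x-N+1)\Delta ,
$$
and $L_t$ is the Hahn operator with $c-t$ in place of $c$. Assume that
$\alpha-N+1$, $\alpha+c-k-1$, $c-k-1\ne0,-1,\dots$. Then part (2) applies, with
$$
\tilde\rho=(x+c-1)\cdots(x+c-k)\rho_{\alpha,c-k-1,N}
$$
up to sign, and \eqref{dH} is the polynomial $h^*_{1,k}(z+s-1)$ of \cite{du2}.
The norms are non-null unless $N$ is a positive integer and $n\ge N$. This is
\cite[Theorem 7.5]{du2}. Replacing $c$ by $c+k+1$ gives the second assertion of
Corollary \ref{cor}.

\subsection{Hahn II}
In the variable $x$ we have $b=x-\alpha$ and $d=1-N$. For the polynomials
$h_n^{\alpha,c,N}=n!\,p_n$,
$$
\varepsilon_n=\frac{n(n+\alpha-N)(n+\alpha+c-1)}{(2n+s-1)(2n+s-2)},\qquad
E=(x-\alpha)\nabla ,
$$
and $L_t$ is the Hahn operator in $x+t$ with parameters $\alpha+t$, $c-t$,
$N+t$. Assume that $\alpha-N+1$, $\alpha+c$, $c-k-1\ne0,-1,\dots$ and
$N\ne0,-1,\dots,-k$. Then part (2) applies, with
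$$
\tilde\rho=(x+1)\cdots(x+k)\rho_{\alpha+k+1,c-k-1,N+k+1}(x+k+1),
$$
and \eqref{dH} is the polynomial $h^*_{2,k}(z+s-1)$ of \cite{du2}. The norms
are non-null unless $N$ is a positive integer and $n>N$. This is
\cite[Theorem 7.8]{du2}. Shifting $x$ and the parameters gives the first
assertion of Corollary \ref{cor}.

\begin{remark}
We have left aside two degenerate cases which \cite{du2} does not explicitly
exclude. If $N=0,-1,\dots,-k$ in Hahn II, then $\tilde\rho$ is a single point
mass. The orthogonality relations persist by continuity in $N$, but only $q_0$
can have non-null norm. For the other values of $N$, suppose that $s=0$. Then
$\beta_1$ is undefined. Moreover $L_1x=A(-1)\ne0$ by \eqref{bid}, so
$\langle\rho_1,1\rangle=0$. Lemma \ref{transp}, whose proof does not use
\eqref{reg}, gives $\langle\tilde\rho,1\rangle=0$, and $\tilde\rho$ has no
orthogonal polynomials. In both cases Corollary \ref{cor} is trivial.
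\end{remark}

\section{Appendix}

Part (1) also holds for differential operators. With $b$ as in \eqref{Ab},
$\partial=d/dx$ and $\tau=(s+e)x+\tau(0)$, put $L=xb\partial^2+\tau\partial$,
$E=b\partial$ and $L_t=L-tE$. Then
\begin{gather*}
L_t\frac{x^j}{j!}=ju_{j-t}\frac{x^j}{j!}
+\bigl(\tau(0)+(j-1-t)b(0)\bigr)\frac{x^{j-1}}{(j-1)!},\\
[L,E]=(ex-b)b\,\partial^2+(e\tau-(s+e)b)\partial=eL-sE-E^2 .
\end{gather*}
These identities replace \eqref{bid} and \eqref{com}. Under \eqref{reg}, the
proofs of Lemma \ref{cont} and of $Dq_n=\lambda_nq_n$ go through with
$$
\varepsilon_n=\frac{\tau(0)+(n-2)b(0)}{u_{2n-2}}
-\frac{\tau(0)+(n-1)b(0)}{u_{2n-1}},
$$
and the term $j=k$ of \eqref{defD} shows that $D$ has order $2k+2$.

The Laguerre case is $b=1$, $\tau=\alpha+1-x$. The Jacobi case, on $[0,2]$, is
$b=2-x$, $\tau=2\beta+2-(\alpha+\beta+2)x$. In the standard normalizations
$\varepsilon_n$ becomes $-1$ and $(n+\alpha)/(n+\alpha+\beta)$, respectively,
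so the $q_n$ are the polynomials of \cite[Theorems 8.2 and 8.8]{du2}. We do not
revisit the other results in the appendix of that paper.

\end{document}
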